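\documentclass[leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\renewcommand{\SS}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\bb}{\mathbf b}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Expansive stochastic flows are unique\\ outside a set of codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

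\begin{abstract}
We consider stochastic differential equations in $\RR^d$ whose drift is one-sided Lipschitz in the expansive direction, and whose noise coefficient is Lipschitz and possibly degenerate. We show that pathwise uniqueness holds, among all Filippov solutions, for every starting point outside a deterministic set of packing dimension at most $d-1$. This bound is optimal. It improves the theorem of Lions and Seeger \cite{LS}, which concerns Lebesgue-almost every starting point and noise coefficients that do not depend on position. We deduce the stability of the flow, the well-posedness of the Fokker--Planck equation for every initial measure that does not charge the exceptional set, and an $L^p$ theory for that equation and its dual. The proof does not invert the flow. It rests on an estimate for finitely many particles whose mutual distances are almost nondecreasing.
\end{abstract}

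\tableofcontents

\section{Introduction}

Let $T>0$ and let $W$ be an $m$-dimensional Brownian motion. This paper concerns the stochastic differential equation (SDE)
\begin{equation}\label{SDE}
dX_t=b(t,X_t)\,dt+\sigma(t,X_t)\,dW_t\quad\text{for }t\in[s,T],\qquad X_s=x\in\RR^d,
\end{equation}
the Fokker--Planck equation
\begin{equation}\label{FP}
\del_tf+\div(bf)-\nabla^2\cdot(af)=0\quad\text{in }(0,T)\times\RR^d,\qquad f(0,\cdot)=f_0,
\end{equation}
where $a=\frac12\sigma\sigma^T$, and the dual problem
\begin{equation}\label{BK}
\del_tu+b\cdot\nabla u+\tr[a\nabla^2u]=0\quad\text{in }(0,T)\times\RR^d,\qquad u(T,\cdot)=u_T.
\end{equation}
Throughout, $b$ and $\sigma$ are Borel maps such that, for some nonnegative $C_0,C_1\in L^1([0,T])$ and $C_2\in L^2([0,T])$, and for all $t,x,y$,
\begin{equation}\label{A}
\left\{
\begin{aligned}
&|b(t,x)|\le C_0(t)(1+|x|),\\
&(b(t,x)-b(t,y))\cdot(x-y)\ge -C_1(t)|x-y|^2,\\
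&|\sigma(t,0)|\le C_2(t),\qquad |\sigma(t,x)-\sigma(t,y)|\le C_2(t)|x-y|.
\end{aligned}
\right.
\end{equation}
No ellipticity is assumed.

The second line of \eqref{A} is the reverse of the usual monotonicity condition for SDEs. It keeps trajectories from merging, but it allows them to branch. For instance, if $b(x)=(\sgn x_1)e_1$ and $\sigma=0$, then infinitely many Filippov solutions leave each point of the hyperplane $\{x_1=0\}$. The basic question is how large the set of such starting points can be.

For $\sigma=0$, this set is known to be Lebesgue-null. This goes back to Cellina \cite{Cel} for monotone differential inclusions, and was shown in the present setting by Cardaliaguet and Souganidis \cite{CS}, with a view to mean field games. The associated linear equations were studied by Bouchut, James, and Mancini \cite{BJM}. Lions and Seeger \cite{LS} developed a full theory of the flow and of both equations in Lebesgue spaces, and extended it to noise coefficients that are independent of $x$ \cite[Section 4.5]{LS}. Their method relies on the Lipschitz continuity of the inverse flow. This is not available when $\sigma$ depends on $x$, and they left that case open, even for $\sigma\in C^{1,1}$. A different one-sided condition is treated in \cite{LS2}.

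There is also a large literature that follows DiPerna and Lions \cite{DL} and Ambrosio \cite{Amb}. In the first-order case, it now covers $BV$ fields with singular divergence; see Bianchini and Bonicatto \cite{BB} and Ambrosio, Bianchini, Renzi, and Vitillaro \cite{ABRV}. For degenerate noise we mention \cite{LBL,Fig,Tre,ChJ,LiMu}, as well as \cite{LiLuo}, which allows $BV$ drifts with absolutely continuous divergence when the noise is smooth. In these theories, uniqueness holds within a class of solutions with controlled densities, a restriction that cannot be removed in general \cite{BCD}. They do not address initial data carried by a Lebesgue-null set.

\subsection{Main results}

We summarize the results here and give the formal statements in the sections indicated. Nothing beyond \eqref{A} is assumed in any of them.

\subsubsection{The stochastic flow}

The main result is Theorem \ref{T:unique}: \emph{for every $s$, there is a deterministic Borel set $N_s\subset\RR^d$, with
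\[
\dim_{\mathrm H}N_s\le\dim_{\mathrm P}N_s\le d-1,
\]
such that pathwise uniqueness holds for \eqref{SDE}, among all Filippov solutions, whenever $x\notin N_s$.} The example above shows that $d-1$ cannot be lowered.

For each $x\notin N_s$, the solution $\Phi_{\cdot,s}(x)$ is strong, and it is stable under perturbations of the starting point and of the coefficients, including mollification and vanishing viscosity (Theorem \ref{T:stable}). For every $\delta>0$, the flow also has $1-\delta$ derivatives in $L^1$ on sufficiently short time intervals (Theorem \ref{T:regular}).

\subsubsection{The second order equations}

In Section \ref{sec:PDE}, we show that \eqref{FP} has exactly one probability solution whenever $f_0(N_0)=0$, and so whenever $f_0$ vanishes on sets of dimension at most $d-1$. No bound on the density of the solution is required. The solution operators for \eqref{FP} and \eqref{BK} are bounded on $L^p$ for $1<p<\infty$, and regularized solutions of \eqref{BK} converge strongly in $C([0,T],L^p(\RR^d))$. For continuous terminal data, they converge at every point $(t,x)$ with $x\notin N_t$.

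\subsubsection{The method}

When $\sigma=0$, the bound on $N_s$ has a short explanation. The backward flow $\phi_{s,t}$, $s<t$, is Lipschitz and has connected fibers \cite[Section 2]{LS}. If two trajectories leave $x$, then, for some rational $t$, the fiber $\phi_{s,t}^{-1}(\{x\})$ has more than one point, so it meets a hyperplane $\{y_i=q\}$ with $q$ rational. Hence the branching points lie in countably many Lipschitz images of $\RR^{d-1}$.

For Lipschitz $\sigma$, the formal equation for the inverse flow contains the drift $(\sigma\cdot\nabla)\sigma$, which is merely locally bounded. We therefore work with finitely many forward trajectories, and construct by hand a surface that plays the part of $\phi_{s,t}(\{y_i=q\})$. The surface is deformed backward in time and is attached to the trajectories that it meets. It is kept H\"older continuous by a perturbed form of Kirszbraun's theorem, in which the concavity of $r\mapsto r^\alpha$ absorbs the effect of the noise. This deterministic construction occupies Section \ref{sec:motions}. In Section \ref{sec:flow}, we check that, after a small dilation, polynomially many solutions of \eqref{SDE} satisfy its hypothesis with high probability.

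\subsection{Further study}

Two endpoint questions are not settled here. We do not know whether, for general Lipschitz $\sigma$, the set $N_s$ can be taken to have $\sigma$-finite $(d-1)$-dimensional measure, as it can for $\sigma=0$. We also do not know whether the restriction to short intervals in Theorem \ref{T:regular} is necessary. All the other results hold on the whole of $[0,T]$.

\subsection{Notation}

The open ball with center $y$ and radius $R$ is $B_R(y)$, and $B_R=B_R(0)$. Matrices carry the Hilbert--Schmidt norm. The Hausdorff, packing, and upper box dimensions are denoted by $\dim_{\mathrm H}$, $\dim_{\mathrm P}$, and $\overline\dim_{\mathrm B}$. We recall from \cite[Chapter 3]{Fal} that $\dim_{\mathrm P}E$ is the infimum of $\sup_k\overline\dim_{\mathrm B}E_k$ over all countable covers $(E_k)$ of $E$, and that $\overline\dim_{\mathrm B}$ does not change under closure. A set is $h$-separated if its points are at mutual distance at least $h$. The constant $C$ may change from line to line.

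\section{Almost expansive motions}\label{sec:motions}

There is no probability in this section. We fix $\alpha\in[1/2,1)$ and set
\begin{equation}\label{eps}
\eps:=\frac{1-4^{\alpha-1}}{10(d+1)}.
\end{equation}

\subsection{An extension lemma}

The following is a perturbation of the Kirszbraun theorem for H\"older maps. We use the argument of Minty \cite{Min}, which is based on an integral formula of Schoenberg \cite{Sch}. The point is to retain a strict gain in that argument. This gain, \eqref{gain} below, is an elementary relative of the local nondeterminism of fractional Brownian fields \cite{Pitt}.

\begin{lemma}\label{L:ext}
Let $S\subset\RR^d$, let $\omega(p,q)=c|p-q|^\alpha$ for some $c>0$, and let $\eta:S\times S\to\RR$ be symmetric, with
\begin{equation}\label{eta}
\eta(p,p)=0\quad\text{and}\quad|\eta(p,q)-\eta(p',q)|\le2\eps\,\omega(p,p')\quad\text{for all }p,p',q\in S.
\end{equation}
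Set $\rho=\omega+\eta$. Suppose that $q_1,\dots,q_n\in S$ and $y_1,\dots,y_n\in\RR^d$ satisfy $|y_i-y_j|\le\rho(q_i,q_j)$ for all $i,j$. Then, for every $p\in S$, the unique minimizer $y$ of
\begin{equation}\label{F}
F(z)=\max_i\big\{|z-y_i|^2-\rho(p,q_i)^2\big\}
\end{equation}
satisfies $|y-y_i|\le\rho(p,q_i)$ for all $i$.
\end{lemma}

\begin{proof}
We may take $c=1$. Note that $|\eta|\le2\eps\omega$, so that $\frac12\omega\le\rho\le\frac32\omega$. Write $\omega_i=\omega(p,q_i)$ and $\omega_{ij}=\omega(q_i,q_j)$, and likewise for other kernels.

The minimizer is a convex combination $y=\sum\lambda_iy_i$ of points for which the maximum in \eqref{F} is attained. By Carath\'eodory's theorem, we may assume that at most $d+1$ of the $\lambda_i$ are nonzero. Then
\begin{equation}\label{Fy}
F(y)=\frac12\sum_{i,j}\lambda_i\lambda_j|y_i-y_j|^2-\sum_i\lambda_i\rho_i^2\le\frac12\sum_{i,j}\lambda_i\lambda_j\big(\rho_{ij}^2-\rho_i^2-\rho_j^2\big).
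\end{equation}
Let $\xi=\rho^2-\omega^2=\eta(2\omega+\eta)$. If $\omega_i\le\omega_j$, then $\omega_{ij}\le2\omega_j$, $|\omega_{ij}-\omega_j|\le\omega_i$, and $|\eta_{ij}-\eta_j|\le2\eps\omega_i$. It follows that $|\xi_i|\le5\eps\omega_i^2$ and $|\xi_{ij}-\xi_j|\le15\eps\omega_i\omega_j$. By symmetry,
\[
\xi_{ij}-\xi_i-\xi_j\le20\eps\,\omega_i\omega_j\quad\text{for all }i,j.
\]
Therefore \eqref{Fy} gives
\[
F(y)\le10\eps\Big(\sum_i\lambda_i\omega_i\Big)^2-G,\qquad\text{where}\quad G:=\frac12\sum_{i,j}\lambda_i\lambda_j\big(\omega_i^2+\omega_j^2-\omega_{ij}^2\big).
\]

Let $\nu$ be the multiple of $|\zeta|^{-d-2\alpha}d\zeta$ for which $\int|1-e^{\mathrm iv\cdot\zeta}|^2\,\nu(d\zeta)=|v|^{2\alpha}$ for all $v\in\RR^d$, and put $v_j=q_j-p$. We polarize, keep only the real part, and use $(1-\cos r)^2=2(1-\cos r)-\frac12(1-\cos2r)$ to obtain
\begin{equation}\label{gain}
G=\int\Big|\sum_j\lambda_j(1-e^{\mathrm iv_j\cdot\zeta})\Big|^2\nu(d\zeta)\ge\sum_j\lambda_j^2\int\big(1-\cos(v_j\cdot\zeta)\big)^2\nu(d\zeta)=(1-4^{\alpha-1})\sum_j\lambda_j^2\omega_j^2.
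\end{equation}
The last sum has at most $d+1$ nonzero terms. Hence $G\ge10\eps(\sum\lambda_j\omega_j)^2$ by \eqref{eps}, and $F(y)\le0$.
\end{proof}

\subsection{The set of branching points}

Let $h>0$, and let $X^1,\dots,X^n:[t_0,t_1]\to\RR^d$ be continuous. We assume that the mutual distances can be written as
\begin{equation}\label{H1}
|X^i_t-X^j_t|=A_{ij}(t)+M_{ij}(t),
\end{equation}
where $A_{ij}=A_{ji}$ is nonnegative, continuous, and nondecreasing, $A_{ii}=0$, and
\begin{equation}\label{H2}
|M_{ij}(t)-M_{kj}(t)|\le\eps\,\bar A_{ik}(t)\quad\text{for all }i,j,k,t,\qquad\text{with }\bar A_{ik}:=\max\{A_{ik},h\}.
\end{equation}
Taking $j=k$ gives $|M_{ik}|\le\eps\bar A_{ik}$, and thus
\begin{equation}\label{comp}
\tfrac34\bar A_{ik}(t)\le\max\{|X^i_t-X^k_t|,h\}\le\tfrac54\bar A_{ik}(t).
\end{equation}

\begin{proposition}\label{P:wall}
Assume \eqref{H1} and \eqref{H2}, and let $B=B_r(y)$ with $r\ge h$. There is a set $\Sigma\subset\RR^d$, covered by $C(r/h)^{(d-1)/\alpha}$ balls of radius $h$, such that $X^k_{t_0}\in\Sigma$ whenever
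\begin{equation}\label{split}
|X^k_{t_0}-X^l_{t_0}|\le h,\qquad X^k_{t_1}\in B,\qquad X^l_{t_1}\notin\overline B
\end{equation}
for some $l$. The constant $C$ depends only on $d$.
\end{proposition}

\begin{proof}
Let $\SS$ be the unit sphere of $\RR^d$, with the metric $\omega(p,q)=4r|p-q|^\alpha$.

\emph{Step 1: pins and walls.} A \emph{system of pins} at time $t$ is a set $P$ of indices, together with points $p_i\in\SS$ for $i\in P$, such that
\begin{equation}\label{pins}
\bar A_{ij}(t)\le\omega(p_i,p_j)\quad\text{for all distinct }i,j\in P.
\end{equation}
Since $A$ is nondecreasing, it is then a system of pins at all earlier times as well. In analogy with McShane's formula \cite{McS}, define
\[
\eta^P_t(p,q):=\max\Big\{-2\eps\omega(p,q),\ \max_{i,j\in P}\big[M_{ij}(t)-2\eps\omega(p,p_i)-2\eps\omega(q,p_j)\big]\Big\},
\]
and let $\rho^P_t:=\omega+\eta^P_t$. The kernel $\eta^P_t$ is symmetric, continuous in $t$, and nondecreasing in $P$. It satisfies \eqref{eta}, the vanishing on the diagonal being due to $M_{ij}(t)\le\eps\omega(p_i,p_j)$. Moreover, $\eta^P_t(p_i,p_j)\ge M_{ij}(t)$, so that
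\begin{equation}\label{pinsok}
|X^i_t-X^j_t|\le\rho^P_t(p_i,p_j)\quad\text{for }i,j\in P.
\end{equation}
A \emph{wall} for $(t,P)$ is a map $\Gamma:\SS\to\RR^d$ such that
\[
\Gamma(p_i)=X^i_t\quad\text{for }i\in P,\qquad|\Gamma(p)-\Gamma(q)|\le\rho^P_t(p,q)\quad\text{for }p,q\in\SS.
\]
The walls for $(t,P)$ form a convex set, and each is $\frac32$-Lipschitz with respect to $\omega$.

\emph{Step 2: a continuous family of walls.} Let $P$ be a system of pins at time $t$. List a countable dense subset of $\SS$ as $q_1,q_2,\dots$, beginning with the points $p_i$. For $t'\in[t_0,t]$, set $\Gamma^P_{t'}(p_i)=X^i_{t'}$, or $\Gamma^P_{t'}(q_1)=0$ if $P$ is empty. Define the remaining values one at a time, each as the minimizer in Lemma \ref{L:ext} for the values already defined and for $\rho=\rho^P_{t'}$. This is possible by \eqref{pinsok} and induction.

The minimizer of \eqref{F} depends continuously on the data, so each $\Gamma^P_{t'}(q_j)$ is continuous in $t'$. By the uniform Lipschitz bound, $\Gamma^P_{t'}$ extends to a wall for $(t',P)$, and $(t',p)\mapsto\Gamma^P_{t'}(p)$ is continuous.

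\emph{Step 3: contact with a path.} Suppose that $\Gamma$ is a wall for $(t,P)$, and that $X^k_t=\Gamma(p)$ for some $k\notin P$ and $p\in\SS$. We claim that one of the following holds:
\begin{itemize}
\item[(a)] $\bar A_{kj}(t)\le2h$ for some $j\in P$;
\item[(b)] $P\cup\{k\}$, with $p_k=p$, is a system of pins at time $t$, and $\Gamma$ is a wall for $(t,P\cup\{k\})$.
\end{itemize}
We omit $t$ from the notation. For $j\in P$, we have $|X^k-X^j|\le\frac32\omega(p,p_j)$, so \eqref{comp} gives $\bar A_{kj}\le2\max\{\omega(p,p_j),h\}$. If (a) fails, then
\[
h\le\omega(p,p_j)\quad\text{and}\quad\bar A_{kj}\le2\omega(p,p_j)\quad\text{for all }j\in P.
\]
By \eqref{H2} and \eqref{pins}, for all $i,i',j\in P$,
\[
|M_{kj}|\le2\eps\omega(p,p_j)\quad\text{and}\quad|M_{kj}-M_{ii'}|\le|M_{kj}-M_{ij}|+|M_{ij}-M_{ii'}|\le2\eps\omega(p,p_i)+\eps\omega(p_j,p_{i'}).
\]
Thus every term in the maximum that defines $\eta^P(p,p_j)$ is at most $M_{kj}$, and
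\[
A_{kj}=|\Gamma(p)-\Gamma(p_j)|-M_{kj}\le\omega(p,p_j)+\eta^P(p,p_j)-M_{kj}\le\omega(p,p_j).
\]
This is \eqref{pins} for $P\cup\{k\}$. Since $\rho^{P\cup\{k\}}\ge\rho^P$, the map $\Gamma$ is still a wall, and (b) holds.

\emph{Step 4: the deformation.} We start with $t=t_1$, $P=\emptyset$, and $\Gamma(p)=y+rp$. This is a wall, because $r|p-q|\le\frac12\omega(p,q)$. At the start, all indices are called \emph{free}.

Given $(t,P,\Gamma)$, first deform $\Gamma$ linearly into $\Gamma^P_t$, keeping the time equal to $t$. Then follow $\Gamma^P_{t'}$ as the time $t'$ decreases from $t$ to $t_0$. Every map along the way is a wall for $P$ at the current time. Stop at the first moment, if any, at which the current position of a path with a free index lies in the image of the current wall. Choose one such index $k$ and declare it no longer free. If (a) holds, leave $P$ unchanged, and otherwise add $k$ to $P$ as in (b). Then start again from the current time and the current wall.

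Each interruption removes a free index. The procedure therefore ends, at time $t_0$, with a system of pins $P_*$ and a wall $\Gamma_*$ for $(t_0,P_*)$.

\emph{Step 5: conclusion.} If $k$ is not free at the end, then either $k\in P_*$, or $\bar A_{kj}(t_0)\le2h$ for some $j\in P_*$. In both cases, by \eqref{comp}, $X^k_{t_0}$ is within $\frac52h$ of $\Gamma_*(\SS)$.

If $k$ is free at the end, then $X^k$ never lay on the wall. The degree of the map $(\Gamma-X^k)/|\Gamma-X^k|:\SS\to\SS$ was therefore constant during the procedure. (For $d=1$, the degree is half the difference between the values at $1$ and at $-1$.)

Now assume \eqref{split}. If $k$ and $l$ are both free at the end, then $\Gamma_*$ has degree $1$ about $X^k_{t_0}$ and degree $0$ about $X^l_{t_0}$, so its image meets the segment between these points. In all cases, $X^k_{t_0}$ belongs to the $4h$-neighborhood $\Sigma$ of $\Gamma_*(\SS)$. Finally, $\SS$ is covered by $C(r/h)^{(d-1)/\alpha}$ sets of $\omega$-diameter at most $h$, and $\Gamma_*$ is $\frac32$-Lipschitz with respect to $\omega$. This gives the required cover of $\Sigma$.
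\end{proof}

\section{The stochastic flow}\label{sec:flow}

\subsection{Filippov solutions and a priori estimates}

Define the compact convex set
\[
\bb(t,x):=\bigcap_{r>0}\overline{\operatorname{conv}}\ b(t,B_r(x)).
\]
The first two lines of \eqref{A} remain true when $b(t,x)$ and $b(t,y)$ are replaced by arbitrary elements of $\bb(t,x)$ and $\bb(t,y)$. Since monotone maps are continuous almost everywhere \cite{AA}, we have $\bb(t,x)=\{b(t,x)\}$ for a.e.\ $x$.

\begin{definition}
Let $W$ be a Brownian motion on a filtered probability space. A \emph{solution} of \eqref{SDE} from $(s,x)$ is a continuous adapted process $X$ such that, almost surely,
\[
X_t=x+\int_s^t\beta_r\,dr+\int_s^t\sigma(r,X_r)\,dW_r,\qquad\text{with }\beta_r\in\bb(r,X_r)\text{ for a.e. }r.
\]
We set $X_t=x$ for $t<s$. \emph{Pathwise uniqueness} holds from $(s,x)$ if, on every such space, any two solutions from $(s,x)$ agree almost surely.
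\end{definition}

\begin{lemma}\label{L:moments}
For every $q>0$, there is a constant $C$, depending only on $q$ and the bounds in \eqref{A}, with the following property. If $X$ and $Y$ are solutions from $(s,x)$ and $(s,y)$, with $x\ne y$, driven by the same Brownian motion, then, for $t\in[s,T]$,
\[
\EE\sup_{[s,T]}|X|^q\le C(1+|x|)^q,\qquad\EE(1+|X_t|)^{-q}\le C(1+|x|)^{-q},\qquad\EE|X_t-Y_t|^{-q}\le C|x-y|^{-q}.
\]
\end{lemma}

\begin{proof}
The first two bounds are standard consequences of linear growth. For the third, let $V=(|X-Y|^2+\gamma)^{-q/2}$ with $\gamma>0$. By It\^o's formula and \eqref{A}, the drift of $V$ is at most $\big(qC_1+\frac12q(q+2)C_2^2\big)V$. Apply Gr\"onwall's lemma and let $\gamma\to0$.
\end{proof}

We call $(b^n,\sigma^n)_{n\ge1}$ an \emph{approximation} if
\begin{equation}\label{approx}
(b^n,\sigma^n)\text{ satisfies \eqref{A} uniformly in $n$,}\quad\text{and}\quad(b^n,\sigma^n)\to(b,\sigma)\text{ a.e. in }[0,T]\times\RR^d.
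\end{equation}
Spatial mollifications are an example. So is vanishing viscosity, once $d$ zero columns are appended to $\sigma$.

\begin{lemma}\label{L:closed}
Assume \eqref{approx}, let $(s_n,x_n)\to(s,x)$, and let $X^n$ be a solution from $(s_n,x_n)$ for the coefficients $(b^n,\sigma^n)$, driven by $W$. Then the laws of $(X^n,W)$ are tight in the uniform topology, and every limit point is the law of a solution of \eqref{SDE} from $(s,x)$ together with its Brownian motion. The same holds jointly for two such sequences driven by the same $W$.
\end{lemma}

\begin{proof}
Tightness follows from Lemma \ref{L:moments} and linear growth. For a.e.\ $t$, we have $\sigma^n(t,\cdot)\to\sigma(t,\cdot)$ locally uniformly, so the stochastic integrals pass to the limit in the usual way. It remains to identify the drift.

By Skorokhod's theorem, we may suppose that, along a subsequence, $X^n\to X$ and $\int_0^\cdot\beta^n\to\int_0^\cdot\beta$ uniformly, almost surely. For each such outcome, the $|\beta^n|$ are bounded by a multiple of $C_0$, so $\beta^n\to\beta$ weakly in $L^1([0,T])$. Choose a countable dense set of points $y$ such that $b^n(t,y)\to b(t,y)$ for a.e.\ $t$. Passing to the limit in the second line of \eqref{A} gives, for a.e.\ $t>s$ and all these $y$,
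\[
(\beta_t-b(t,y))\cdot(X_t-y)\ge-C_1(t)|X_t-y|^2.
\]
Given a unit vector $e$, let $y\to X_t$ in such a way that $(y-X_t)/|y-X_t|\to e$. We find that $\beta_t\cdot e\le\max\{v\cdot e:v\in\bb(t,X_t)\}$. As $e$ is arbitrary, $\beta_t\in\bb(t,X_t)$.
\end{proof}

\subsection{A discrete $BV$ estimate}

The next result takes the place of the $BV$ bound for the forward flow in \cite{LS}. It applies to arbitrary solutions, whether or not they are unique.

\begin{proposition}\label{P:BV}
For every $\delta\in(0,1)$, there exist $\Delta>0$ and $C>0$, depending only on $d$ and $\delta$, such that the following holds. Suppose that
\begin{equation}\label{short}
\int_{t_0}^{t_1}\big(C_1(t)+C_2(t)^2\big)\,dt\le\Delta,
\end{equation}
and let $0<h\le1/2$, $1\le R\le1/h$, and $n\le h^{-2d}$. Let $X^1,Y^1,\dots,X^n,Y^n$ be solutions on $[t_0,t_1]$, driven by the same Brownian motion, with possibly random initial values. Then, outside an event of probability at most $Ch$,
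\begin{equation}\label{discreteBV}
\sum_{i\in I}|X^i_{t_1}-Y^i_{t_1}|\le CR^dh^{1-d-\delta}
\end{equation}
for every set $I\subset\{1,\dots,n\}$ such that
\begin{itemize}
\item[(i)] $X^i$ and $Y^i$ stay in $B_R$ on $[t_0,t_1]$, and $|X^i_{t_0}-Y^i_{t_0}|\le h$, for all $i\in I$;
\item[(ii)] $|X^i_{t_0}-X^j_{t_0}|\ge h$ for all distinct $i,j\in I$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose $\alpha\in[1/2,1)$ with $(d-1)/\alpha\le d-1+\delta/12$, and let $\eps$ be given by \eqref{eps}. Set
\[
\kappa=288(6d+2)\eps^{-2}\log(1/h),\qquad\tau(t)=\int_{t_0}^t(C_1+C_2^2),\qquad\Lambda(t)=e^{(\kappa+1)\tau(t)}.
\]
We take $\Delta$, independent of $h$, so small that $\Lambda\le h^{-\delta/(12d)}$ on $[t_0,t_1]$. Denote the $2n$ solutions by $Z^1,\dots,Z^{2n}$. We first show that the dilated paths $\Lambda Z^i$ that come from solutions staying in $B_R$ satisfy the hypotheses of Proposition \ref{P:wall}, with high probability.

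\emph{Step 1: the decomposition.} Let
\[
G(t,x,y)=\frac{(x-y)^T}{|x-y|}\big(\sigma(t,x)-\sigma(t,y)\big),\qquad G(t,x,x)=0.
\]
This row vector is symmetric in $(x,y)$. Since $\big|\frac v{|v|}-\frac{v'}{|v'|}\big|\le\frac{2|v-v'|}{|v'|}$, we have
\begin{equation}\label{GLip}
|G(t,x,y)-G(t,x',y)|\le3C_2(t)|x-x'|.
\end{equation}
Define
\[
D_{ij}=\Lambda|Z^i-Z^j|,\qquad M_{ij}(t)=\int_{t_0}^t\Lambda(r)G(r,Z^i_r,Z^j_r)\,dW_r,\qquad A_{ij}=D_{ij}-M_{ij}.
\]
Apply It\^o's formula to the convex function $(|z|^2+\gamma)^{1/2}$ of $z=Z^i-Z^j$, discard the second-order term, and let $\gamma\to0$. By \eqref{A}, this gives $dA_{ij}\ge\kappa D_{ij}\,d\tau$. Thus $A_{ij}$ is nonnegative and nondecreasing, and
\begin{equation}\label{Alower}
\kappa\int_{t_0}^tD_{ij}\,d\tau\le A_{ij}(t).
\end{equation}

\emph{Step 2: the martingale terms.} Let $L_{ik}(t)=\max\{h,A_{ik}(t),\sup_{[t_0,t]}D_{ik}\}$, which is continuous and nondecreasing. By \eqref{GLip} and \eqref{Alower},
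\[
\langle M_{ij}-M_{kj}\rangle_t\le9\int_{t_0}^tD_{ik}^2\,d\tau\le\frac9\kappa L_{ik}(t)^2.
\]
The exponential martingale inequality then yields, for every $\ell>0$,
\[
\PP\Big(\text{for some }t,\ \ L_{ik}(t)\le\ell\ \text{ and }\ |M_{ij}(t)-M_{kj}(t)|\ge\frac{\eps\ell}4\Big)\le2e^{-\kappa\eps^2/288}=2h^{6d+2}.
\]
We discard these events for all triples $(i,j,k)$ and all $\ell\in\{h,2h,4h,\dots\}$ with $\ell\le16h^{-2}$. There are at most $Ch^{-6d}\log(1/h)$ of them, so their union has probability at most $Ch$. On the remaining event,
\begin{equation}\label{ML}
|M_{ij}(t)-M_{kj}(t)|\le\frac\eps2L_{ik}(t)\quad\text{whenever }L_{ik}(t)\le8h^{-2}.
\end{equation}
As long as $L_{ik}(t)\le8h^{-2}$, the case $j=k$ gives $\sup_{[t_0,t]}|M_{ik}|\le\frac12L_{ik}(t)$. Since $D_{ik}=A_{ik}+M_{ik}$, this implies both
\begin{equation}\label{Lbounds}
L_{ik}(t)\le2\max\Big\{h,\sup_{[t_0,t]}D_{ik}\Big\}\quad\text{and}\quad L_{ik}(t)\le2\max\{h,A_{ik}(t)\}.
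\end{equation}
If $Z^i$ and $Z^k$ stay in $B_R$, then $D_{ik}\le2h^{-2}$. The first inequality in \eqref{Lbounds} and continuity then show that $L_{ik}\le4h^{-2}$ on all of $[t_0,t_1]$. The second inequality and \eqref{ML} give \eqref{H2}.

\emph{Step 3: counting.} Let $I$ satisfy (i) and (ii). For $r\in\{h,2h,4h,\dots\}$ with $r\le R$, let $I_r$ be the set of $i\in I$ with $2r\le|X^i_{t_1}-Y^i_{t_1}|<4r$. Cover $B_R$ by $C(R/r)^d$ balls $B$ of radius $r$. If $i\in I_r$ and $X^i_{t_1}\in B$, then $Y^i_{t_1}\notin\overline B$.

We apply Proposition \ref{P:wall} to the paths $\Lambda X^i$ and $\Lambda Y^i$, $i\in I$, and to the ball $\Lambda(t_1)B$. Since $\Lambda(t_0)=1$ and $\Lambda(t_1)r/h\le h^{-3}$, it follows from (ii) that the number of $i\in I_r$ with $X^i_{t_1}\in B$ is at most
\[
C\big(\Lambda(t_1)r/h\big)^{(d-1)/\alpha}\le C(r/h)^{d-1}h^{-\delta/3}.
\]
Hence $I_r$ contributes at most $Cr(R/r)^d(r/h)^{d-1}h^{-\delta/3}=CR^dh^{1-d-\delta/3}$ to the sum in \eqref{discreteBV}, and there are at most $C\log(1/h)$ values of $r$. The remaining indices have $|X^i_{t_1}-Y^i_{t_1}|<2h$. They contribute at most $CR^dh^{1-d}$, because $\#I\le C(R/h)^d$.
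\end{proof}

\subsection{Uniqueness}

\begin{theorem}\label{T:unique}
Assume \eqref{A}. For every $s\in[0,T]$, there is a Borel set $N_s\subset\RR^d$, with $\dim_{\mathrm P}N_s\le d-1$, such that pathwise uniqueness holds from $(s,x)$ for every $x\notin N_s$.
\end{theorem}

\begin{proof}
Fix $\delta\in(0,1)$, and let $\Delta$ be as in Proposition \ref{P:BV}. Suppose that $X$ and $Y$ are distinct solutions from $(s,x)$. Then $\PP(X_t\ne Y_t)>0$ for some rational $t$. Subdivide $[s,t]$ by rational points into intervals satisfying \eqref{short}. Let $t_1$ be the first point of the subdivision with $\PP(X_{t_1}\ne Y_{t_1})>0$, and let $t_0$ be the preceding one. For some integer $k>|x|$, we then have
\begin{equation}\label{class}
X_{t_0}=Y_{t_0}\ \text{a.s.}\quad\text{and}\quad\PP\Big(|X_{t_1}-Y_{t_1}|\ge\frac1k,\ \ \sup_{[s,T]}\max\{|X|,|Y|\}<k\Big)\ge\frac1k.
\end{equation}
Let $E=E(t_0,t_1,k)$ be the set of $x\in B_k$ from which there is a pair of solutions satisfying \eqref{class}. Countably many such sets cover all the points from which pathwise uniqueness fails. We claim that
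\begin{equation}\label{box}
\overline\dim_{\mathrm B}E\le\frac{d-1+\delta}{1-\delta}.
\end{equation}

Let $h$ be small, and let $x_1,\dots,x_n\in E$ be $h^{1-\delta}$-separated, so that $n\le h^{-2d}$. For each $i$, choose a pair $(X^i,Y^i)$ from $(s,x_i)$ as in \eqref{class}. By the construction of Yamada and Watanabe \cite{YW}, that is, by making the pairs conditionally independent given the Brownian path, we may realize all of them on one filtered space with the same Brownian motion.

For $i\ne j$, Lemma \ref{L:moments} gives $\PP(|X^i_{t_0}-X^j_{t_0}|<h)\le C_qh^{q\delta}$ for every $q$. Taking $q$ large, we see that the points $X^i_{t_0}$ are $h$-separated outside an event of probability at most $Ch$.

Let $I$ be the random set of indices $i$ for which the event in \eqref{class} occurs. By Proposition \ref{P:BV} with $R=k$, outside an event of probability at most $Ch$, we have $\#I\le Ck^{d+1}h^{1-d-\delta}$. Therefore
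\[
\frac nk\le\EE[\#I]\le Ck^{d+1}h^{1-d-\delta}+Chn.
\]
For small $h$, this gives $n\le Ck^{d+2}h^{1-d-\delta}$, which proves \eqref{box}.

Let $N^\delta$ be the union of the closures of the sets $E(t_0,t_1,k)$. Then $N_s:=\bigcap_{j\ge2}N^{1/j}$ has the required properties.
\end{proof}

\begin{remark}\label{R:sharp}
The bound is optimal in every dimension. Let $b(x)=(\sgn x_1)e_1$, and let $\sigma$ be any coefficient satisfying \eqref{A} whose first row is zero. From each point of $\{x_1=0\}$, there are solutions whose first coordinates are $t-s$, $0$, and $s-t$. Thus even uniqueness in law fails on a hyperplane.
\end{remark}

\begin{remark}
The proof uses the coefficients only through the inequalities \eqref{A} along solutions. It therefore applies to progressively measurable random coefficients on a fixed filtered space, provided that $C_0$, $C_1$, and $C_2$ are deterministic. Pathwise uniqueness is then understood on that space, and the construction from \cite{YW} is not needed. The set $N_s$ is still deterministic.
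\end{remark}

\subsection{Existence, stability, and regularity}

\begin{theorem}\label{T:stable}
For every $s\in[0,T]$ and $x\notin N_s$, there is a strong solution $\Phi_{\cdot,s}(x)$ of \eqref{SDE}, and every solution from $(s,x)$ has the same law. Assume \eqref{approx}, let $(s_n,x_n)\to(s,x)$, and let $X^n$ be any solution from $(s_n,x_n)$ for $(b^n,\sigma^n)$, driven by $W$. Then
\[
\lim_{n\to\infty}\EE\sup_{t\in[0,T]}|X^n_t-\Phi_{t,s}(x)|^q=0\quad\text{for all }0<q<\infty.
\]
\end{theorem}

\begin{proof}
We use the argument of Gy\"ongy and Krylov \cite{GK}. First take $b^n$ to be a mollification of $b$, $\sigma^n=\sigma$, and $(s_n,x_n)=(s,x)$. The coefficients are then locally Lipschitz with linear growth, so there are strong solutions $X^n$. By Lemma \ref{L:closed} and Theorem \ref{T:unique}, every limit in law of $(X^n,X^{n'})$, as $n,n'\to\infty$, is concentrated on the diagonal. Hence $(X^n)$ is Cauchy in probability, and its limit $\Phi_{\cdot,s}(x)$ is a strong solution. By pathwise uniqueness, every solution from $(s,x)$ is this same function of its Brownian motion.

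For a general sequence, the same reasoning applied to $(X^n,\Phi_{\cdot,s}(x))$ gives convergence in probability. Lemma \ref{L:moments} then gives the convergence of moments.
\end{proof}

In particular, $x\mapsto\Phi_{\cdot,s}(x)$ is continuous in probability on $\RR^d\setminus N_s$. We fix a jointly measurable version of this map.

\begin{theorem}\label{T:regular}
For every $\delta\in(0,1)$, there exists $\Delta=\Delta(d,\delta)>0$ with the following property. If $\int_s^t(C_1+C_2^2)\le\Delta$ and $R>0$, then, for some $C>0$,
\[
\int_{B_R}\EE|\Phi_{t,s}(x+z)-\Phi_{t,s}(x)|\,dx\le C|z|^{1-\delta}\quad\text{for all }|z|\le1.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{L:moments}, we may assume that $h=|z|$ is small. We use Proposition \ref{P:BV} with $\delta'=\delta/(d+1)$ in place of $\delta$ and with radius $h^{-\delta'}$. For $w\in[0,h)^d$, let $x_1,\dots,x_n$ be the points of $(w+h\mathbb Z^d)\cap B_R$. For a.e.\ $w$, none of the points $x_i$, $x_i+z$ belongs to $N_s$. Let $X^i=\Phi_{\cdot,s}(x_i)$ and $Y^i=\Phi_{\cdot,s}(x_i+z)$.

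By Lemma \ref{L:moments}, all these paths stay in $B_{h^{-\delta'}}$ outside an event of probability at most $Ch$. Hence, outside an event of probability at most $Ch$,
\[
h^d\sum_i|X^i_t-Y^i_t|\le Ch^{1-\delta}.
\]
By H\"older's inequality and Lemma \ref{L:moments}, the exceptional event contributes at most $Ch^{1-\delta}$ to the expectation of the left-hand side. We conclude by averaging over $w$.
\end{proof}

\section{The second order equations}\label{sec:PDE}

\subsection{The conservative equation}

The product of $b$ with a singular measure has to be given a meaning, and we again follow Filippov.

\begin{definition}
A \emph{probability solution} of \eqref{FP} is a narrowly continuous curve $(f_t)_{t\in[0,T]}$ of probability measures, starting at $f_0$, such that
\begin{equation}\label{FPv}
\del_tf+\div(vf)-\nabla^2\cdot(af)=0
\end{equation}
in the sense of distributions, for some Borel field $v$ with $v(t,x)\in\bb(t,x)$ for $f_t(dx)\,dt$-a.e.\ $(t,x)$.
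\end{definition}

For absolutely continuous $f_t$, this is the usual notion of distributional solution. We use the superposition principle of Figalli \cite{Fig} and Trevisan \cite{Tre} in the form given in \cite[Theorem 1.1]{BRS}. Let $(f_t)$ be a narrowly continuous curve of probability measures solving \eqref{FPv}. If $v$ and $a$ are integrable on bounded sets with respect to $f_t(dx)\,dt$, and
\[
\int_0^T\!\!\int\frac{|a|+|v\cdot x|}{(1+|x|)^2}\,f_t(dx)\,dt<\infty,
\]
then the $f_t$ are the time marginals of a solution of the martingale problem for $(v,a)$. Both conditions follow from \eqref{A}.

\begin{theorem}\label{T:FP}
Let $f_0$ be a probability measure with $f_0(N_0)=0$. Then \eqref{FP} has a unique probability solution, which is given by
\begin{equation}\label{push}
\int g\,df_t=\int\EE\big[g(\Phi_{t,0}(x))\big]\,f_0(dx)\quad\text{for }g\in C_b(\RR^d).
\end{equation}
If \eqref{approx} holds and $f^n$ is any probability solution for $(b^n,\sigma^n)$ with initial value $f_0$, then $f^n_t\to f_t$ narrowly for every $t$. If $f_0$ is absolutely continuous, then so is $f_t$, and, for $1<p<\infty$,
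\begin{equation}\label{Lp}
\|f_t\|_{L^p}\le C\|f_0\|_{L^p},
\end{equation}
where $C$ depends only on $p$, $d$, and the bounds in \eqref{A}.
\end{theorem}

\begin{proof}
Let $X=\Phi_{\cdot,0}(X_0)$, where $X_0$ has law $f_0$ and is independent of $W$, and let $\beta$ be the drift of $X$. By It\^o's formula, the laws of $X_t$ solve \eqref{FPv} with $v(t,x)=\EE[\beta_t\mid X_t=x]$. This field takes values in $\bb$, by convexity. So \eqref{push} defines a probability solution.

Conversely, given a probability solution, apply the superposition principle and condition on the initial point. For $f_0$-a.e.\ $x$, the conditional law solves the martingale problem from $x$. It is therefore the law of a solution of \eqref{SDE} from $(0,x)$, and Theorem \ref{T:stable} gives \eqref{push}. The same representation for $f^n$, together with Lemma \ref{L:closed} and dominated convergence, proves the convergence statement.

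To prove \eqref{Lp}, write $\Phi=\Phi_{t,0}$, let $\mu$ be the random measure $\Phi_\#f_0$, and set $\mu_r(z)=\mu(B_r(z))/|B_r|$. Since $\mu_r(z)\le2^d\mu_{2r}(y)$ when $|y-z|<r$,
\[
\int\mu_r(z)^p\,dz\le C\int\mu_{2r}(y)^{p-1}\,\mu(dy)=C\int\mu_{2r}(\Phi(x))^{p-1}f_0(x)\,dx.
\]
Let $k=\max\{p-1,1\}$ and $K_r(z)=r^{-d}\min\{1,(r/|z|)^{d+1}\}$. Minkowski's inequality and Lemma \ref{L:moments}, with $q=k(d+1)$, give
\[
\big(\EE\,\mu_{2r}(\Phi(x))^k\big)^{1/k}\le Cr^{-d}\int\PP\big(|\Phi(x)-\Phi(y)|<2r\big)^{1/k}f_0(y)\,dy\le C(K_r*f_0)(x).
\]
The norm $\|K_r\|_{L^1}$ is finite and independent of $r$. By the inequalities of H\"older and Young, $\EE\|\mu_r\|_{L^p}^p\le C\|f_0\|_{L^p}^p$. As $f_t=\EE\mu$, we obtain \eqref{Lp} from Jensen's inequality upon letting $r\to0$. For $f_0\in L^1$, the absolute continuity of $f_t$ follows by truncation.
\end{proof}

\begin{remark}
The theorem applies, for instance, whenever $f_0(B_r(x))\le Cr^\theta$ for all balls and some $\theta>d-1$. By Remark \ref{R:sharp}, uniqueness can fail when $\theta=d-1$.
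\end{remark}

\subsection{The nonconservative equation}

For $u_T\in C_b(\RR^d)$, define
\begin{equation}\label{formula}
u(t,x)=\EE\big[u_T(\Phi_{T,t}(x))\big]\quad\text{for }x\notin N_t.
\end{equation}
When the coefficients are smooth, this is the usual solution of \eqref{BK}. In general, it is dual to the solution of \eqref{FP}, since \eqref{push} says that $\int u(0,\cdot)\,df_0=\int u_T\,df_T$. Given an approximation, we let $u^n$ and $N^n_t$ denote the corresponding objects for $(b^n,\sigma^n)$.

\begin{theorem}\label{T:BK}
Assume \eqref{approx}.
\begin{itemize}
\item[(i)] Let $u_T\in C_b(\RR^d)$, and let $(t_n,x_n)\to(t,x)$ with $x_n\notin N^n_{t_n}$ and $x\notin N_t$. Then $u^n(t_n,x_n)\to u(t,x)$. In particular, $u$ is continuous on its domain $\{(t,x):x\notin N_t\}$.
\item[(ii)] Let $1<p<\infty$. Formula \eqref{formula} defines a bounded, linear, order-preserving map from $L^p(\RR^d)$ to $C([0,T],L^p(\RR^d))$. For every $u_T\in L^p(\RR^d)$, we have $u^n\to u$ strongly in $C([0,T],L^p(\RR^d))$.
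\end{itemize}
\end{theorem}

\begin{proof}
Part (i) follows from Theorem \ref{T:stable}. The estimate \eqref{Lp} holds for any initial time, so duality gives $\|u(t,\cdot)\|_{L^p}\le C\|u_T\|_{L^p}$, and likewise for $u^n$ with $C$ independent of $n$. In particular, up to null sets, \eqref{formula} does not depend on the Borel representative of $u_T$.

It therefore suffices to prove (ii) for $u_T\in C_c(\RR^d)$. In that case, $|u^n(t,x)|\le C(1+|x|)^{-d-1}$ by Lemma \ref{L:moments}. By (i) and dominated convergence, $u^n(t_n,\cdot)\to u(t,\cdot)$ in $L^p$ whenever $t_n\to t$. For the constant approximation, this says that $u\in C([0,T],L^p(\RR^d))$. For a general one, it then gives convergence uniformly in time.
\end{proof}

\end{document}
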